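# Optimal Placement for Nonuniform Demands Under Arbitrary Delivery: A Characterization Within a Factor of 4/3

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study coded caching for an arbitrary popularity distribution, with no restriction on the delivery algorithm. The placement may apply any code, linear or not, to each file separately. Our main result is an explicit concave program that determines the optimal expected rate within a factor of $4/3+o(1)$ as the cache size and the rate grow, uniformly over all distributions. The upper bound is achieved by an uncoded placement. The lower bound rests on a new weighted entropy inequality. The factor is close to best possible for uncoded placement: we determine the asymptotic rates for a family of distributions on which every uncoded placement loses a factor $3(1-e^{-2})/2\approx1.297$. We also show that the known three-group placements have an asymptotic worst-case ratio of exactly $3/2$, and that two groups come within $9\%$ of the optimum for Zipf distributions with exponent above one.

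## I. Introduction

### A. Background

In coded caching [2], [3], a server fills the caches of its users before their requests are known and later serves all requests with one broadcast. The length of this broadcast is the delivery rate. For equally popular files, the optimal rate under uncoded placement is known exactly [4], [5]. It is within a factor of about two of the optimum over all codes [6].

With nonuniform demands, two further decisions arise: how to divide the storage among the files, and how to code across files that received different amounts of it. We ask how well these decisions can be made when the delivery algorithm is not fixed in advance.

### B. Related Work

Earlier work follows two approaches. The first groups the files by popularity and compares the resulting rate with a lower bound for all codes [7]–[10]. Zhang, Lin and Wang [10] obtained a gap that is independent of the distribution, but the constant is large.

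The second approach fixes the delivery to be the structured clique cover (SCC) procedure of [3] and optimizes the placement [1], [11]–[13]. Saberali, Lampe and Blake [1] arrived at a simple family. In each *base-case*, the most popular files are cached identically and the rest are not cached. Memory sharing between base-cases gives at most three groups. This approach does not show what a better delivery could gain. Matching lower bounds for uncoded placement have been given for two files [14], and for two users or a restricted class of placements [15].

Several ingredients below have precedents.

- Deliveries that mix popularity levels appear in [14], [16], [17]. A product formula like (1) is known for unequal cache sizes [18].
- For uniform demands, decentralized and centralized rates are compared in [19].
- Our quadratic lower bound has the form of Kounias's bound for a union of events [22].
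- Tuninetti [20], [21] showed that coded placement beats uncoded placement when some users are offline. Theorem 2 carries her separation over to independent random demands.

### C. Our Contributions

A placement is *separable* if each cache stores a function of each file separately. This class contains every uncoded placement and every MDS or nonlinear code applied within files.

Theorem 1 determines the optimal separable rate within a factor of $4/3+o(1)$ for every popularity distribution. Its lower bound allows arbitrary delivery and decoding. The table summarizes the asymptotic ratios to this optimum that we obtain.

| Placement | Distributions | Worst-case ratio |
|---|---|---|
| Best uncoded (Theorems 1 and 2) | all | between $1.297$ and $4/3$ |
| Three groups [1] (Theorem 3) | all | exactly $3/2$ |
| Two groups (Corollary 1) | Zipf, exponent $>1$ | at most $1.09$ |

These results do not give the exact rate for every distribution. The lower bound also does not cover placements that code across different files.

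Section II gives the model and the scheme. Section III treats the memory allocation problem and its dual. Section IV proves the main theorem, and Section V gives its consequences.

## II. Problem Setup and Formulation of the Expected Delivery Rate

### A. Problem Setup

The server holds $N$ independent files $W_1,\dots,W_N$ of $F$ uniform bits each. Each of $K$ users has a cache $Z_k$ of $MF$ bits, where $M>0$. The demands $d_1,\dots,d_K$ are independent, with $\Pr(d_k=n)=p_n$ and $p_1\ge\dots\ge p_N>0$.

Given $\mathbf d$, the server broadcasts an arbitrary function of the library, of length $R(\mathbf d)F$ bits. Each user decodes its file from the broadcast and its cache. The error probability must vanish for every $\mathbf d$ as $F\to\infty$.

A placement is separable if $Z_k=(Z_{k,1},\dots,Z_{k,N})$, where $Z_{k,n}$ is a function of $W_n$. Let $R_{\rm sep}$ and $R_{\rm unc}$ be the infima of the limiting expected rate over separable and uncoded placements, respectively. Clearly $R_{\rm sep}\le R_{\rm unc}$.

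**Notation.** We write $[n]=\{1,\dots,n\}$ and $a(S)=\sum_{n\in S}a_n$. Let
$$\lambda_n=Kp_n,\qquad \pi_n=1-(1-p_n)^K .$$
Thus $\pi_n$ is the probability that file $n$ is requested. Since $(1-p_n)^K\le e^{-\lambda_n}$, we have $\pi_n\ge\lambda_n/(1+\lambda_n)$.

### B. Delivery Algorithm

A *memory allocation* is a vector $q\ge0$ with $\sum_nq_n\le M$. Put $\bar q_n=\min(q_n,1)$.

Give each library bit independent uniform labels $\xi_1,\dots,\xi_K\in[0,1]$. User $k$ stores a bit of file $n$ if $\xi_k<\bar q_n$. Only finitely many label patterns matter, so we may give each its expected frequency, up to $o(F)$ bits.

**Algorithm 1 (nested clique cover).**

1. Put $\theta_k=\bar q_{d_k}$, and relabel the users so that $\theta_1\le\dots\le\theta_K$.
2. For each bit that user $k$ needs, let $i$ be the least $j<k$ with $\xi_j<\theta_j$. If there is none, let $i=k$. Put the bit in the piece $V_{k,S}$, where
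$$S=\{i,k\}\cup\{j>i:\xi_j<\theta_i\}.$$
3. For every nonempty $S$, send $\bigoplus_{k\in S}V_{k,S}$, with zero-padding.

Since $\theta_i\le\theta_k$, every user in $S\setminus\{k\}$ has stored $V_{k,S}$. Hence every user decodes.

### C. Formulation of the Expected Delivery Rate

Divide $[0,K]$ into consecutive intervals $I_n$ of lengths $\lambda_n$, in nonincreasing order of $q_n$. Let $q(s)=q_n$ on $I_n$, and define
$$U(q)=\int_0^K\exp\Big(-\int_s^Kq(z)\,dz\Big)\,ds .$$

**Lemma 1.** *The expected rate of Algorithm 1 is at most $U(q)$.*

*Proof.* Let $i=\min S$. For $k\in S$, the piece $V_{k,S}$ has normalized size
$$(1-\theta_k)\,\theta_i^{|S|-1}(1-\theta_i)^{K-i-|S|+1}\prod_{j<i}(1-\theta_j).$$
This is largest for $k=i$. Summing over $S$ gives
$$R(\mathbf d)=\sum_{i=1}^K\prod_{j\le i}(1-\theta_j).\tag{1}$$

Generate each demand by a uniform point of $[0,K]$, and order the users by decreasing position. With $Q(s)=\int_s^K\bar q(z)\,dz$,
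$$\mathbb E R(\mathbf d)=\int_0^K(1-\bar q(s))\big(1-Q(s)/K\big)^{K-1}ds .$$
Since $\bar q$ is nonincreasing, $Q(s)/K\le\bar q(s)$. The integrand is therefore at most $e^{-Q(s)}$. It vanishes when $q(s)\ge1$, and otherwise $\bar q=q$ on $[s,K]$. ∎

## III. The Memory Allocation Problem and Its Dual

For $a\in[0,\infty)^N$, define
$$\Gamma(a)=\max_{\emptyset\ne S\subseteq[N]}\frac{a(S)^2}{|S|}.$$
The quantity that characterizes the optimal rate is the value of the concave program
$$\boxed{\,L=\max_{a\ge0}\Big\{2\sum_na_n-\sum_n\frac{a_n^2}{\lambda_n}-M\,\Gamma(a)\Big\}.}\tag{2}$$

It is dual to a memory allocation problem. Let
$$J(a,q)=2\sum_na_n-\sum_n\frac{a_n^2}{\lambda_n}-\sum_{n,n'}a_na_{n'}\min(q_n,q_{n'}).$$
For every allocation $q$,
$$\sum_{n,n'}a_na_{n'}\min(q_n,q_{n'})=\int_0^\infty a(\{n:q_n>y\})^2\,dy\le M\Gamma(a).\tag{3}$$
Equality holds when $q$ spreads $M$ evenly over a set attaining $\Gamma(a)$.

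The function $J$ is concave in $a$ by (3), and convex in $q$ because $\min$ is concave. The allocations form a compact convex set. The minimax theorem [23] thus gives
$$L=\min_q\,\sup_{a\ge0}J(a,q).\tag{4}$$
Our placement uses a minimizer $q^*$ of this convex problem.

**Lemma 2.** *Every allocation satisfies $U(q)\le\frac43\sup_{a\ge0}J(a,q)$. In particular, $U(q^*)\le\frac43L$.*

*Proof.* Define $u$ and $\ell$ on $[0,K]$ by
$$u'=1-qu,\qquad \ell'=(1-q\ell)^2,\qquad u(0)=\ell(0)=0 .$$
Then $u(K)=U(q)$. The function $\Delta=\frac43\ell-u$ satisfies $\Delta(0)=0$ and
$$\Delta'+q\Delta=\tfrac43\big(q\ell-\tfrac12\big)^2\ge0 .$$
Hence $U(q)\le\frac43\ell(K)$. It remains to find $a\ge0$ with $J(a,q)\ge\ell(K)$.

We have $q\ell<1$ throughout. Indeed, $\ell$ cannot reach the equilibrium $1/q$ while $q$ is constant, and $q$ only jumps downward. Put
$$C(s)=\ell(K)\exp\Big(-\int_s^K\big(1/\ell-q\big)\,dz\Big),\qquad c=C'=C\,(1/\ell-q)\ge0 .$$
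On the first interval, $1/\ell-q=1/s$. So $C$ is proportional to $s$ there, and both $C$ and $C^2/\ell$ tend to zero at $0$. Differentiation gives
$$\big(2C-C^2/\ell\big)'=2c-c^2-2qcC .$$
The right side therefore integrates to $\ell(K)$.

Take $a_n=\int_{I_n}c$. Since $q$ is nonincreasing, $\int2qcC$ equals the double sum in $J(a,q)$. Cauchy–Schwarz gives $\int c^2\ge\sum_na_n^2/\lambda_n$. Thus $J(a,q)\ge\ell(K)$. ∎

## IV. Optimal Rate Under Separable Placement

### A. A Weighted Converse

Fix a separable code with any delivery, and let
$$q_n=\frac1{KF}\sum_kH(Z_{k,n}).$$
The files are independent, so $\sum_nq_n\le M$. Let $\bar R(\mathbf d)$ be the average of $R$ over all permutations of $\mathbf d$. Then $\mathbb E\bar R=\mathbb ER$. For an integer $m\ge1$, put
$$\varphi_m(w)=\frac{w(2m+1-w)}{m(m+1)} .$$

**Lemma 3.** *Let $w_n\in\{0,\dots,m\}$, with $w_n=0$ for files not requested in $\mathbf d$. Up to a term that vanishes as $F\to\infty$,*
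$$\bar R(\mathbf d)\ge\sum_n\varphi_m(w_n)-\frac{\sum_{n\ne n'}w_nw_{n'}\min(q_n,q_{n'})}{m(m+1)}-2\sum_nw_nq_n .$$

*Proof.* See Appendix A. ∎

**Lemma 4.** *Let $w_n\in\{0,\dots,m\}$ be independent random integers, and put $b_n=\pi_n\mathbb Ew_n$. Then*
$$R_{\rm sep}\ge\sum_n\pi_n\,\mathbb E\varphi_m(w_n)-\frac{M\Gamma(b)}{m(m+1)}-2M\max_nb_n .$$

*Proof.* Draw the weights independently of $\mathbf d$, set those of unrequested files to zero, and average Lemma 3. Two distinct files are both requested with probability at most $\pi_n\pi_{n'}$, because $1-p_n-p_{n'}\le(1-p_n)(1-p_{n'})$. Now use (3) and $\sum_nq_n\le M$. ∎

### B. Characterization of the Optimal Rate

**Theorem 1.** *For all $N$, $K$, $M$, every popularity distribution, and every integer $m\ge1$,*
$$\Big(1-\frac3m-\frac mM\Big)L-2m^2\;\le\;R_{\rm sep}\;\le\;R_{\rm unc}\;\le\;\frac43L .$$
*Consequently, as $x=\min(M,R_{\rm unc})\to\infty$,*
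$$R_{\rm unc}\le\Big(\frac43+O(x^{-1/3})\Big)R_{\rm sep},$$
*with an absolute implied constant.*

*Proof.* The upper bound follows from Lemmas 1 and 2. The lower bound takes two steps.

*Step 1: rounding the weights.* Suppose $0\le a_n\le\pi_n$, and put $c_n=a_n/\pi_n$. Round $mc_n$ at random to an adjacent integer $w_n$, preserving the mean. The variance is at most $mc_n$, so
$$\mathbb E\varphi_m(w_n)\ge\frac m{m+1}(2c_n-c_n^2).$$
Lemma 4, with $b=ma$, gives
$$R_{\rm sep}\ge\frac m{m+1}\Big(2\sum_na_n-\sum_n\frac{a_n^2}{\pi_n}-M\Gamma(a)\Big)-2mM\max_na_n .\tag{5}$$
Replacing $a_n$ by $\min(a_n,\pi_n)$ cannot decrease the right side. Hence (5) holds for all $a\ge0$.

*Step 2: capping the weights.* Let $a^*$ attain (2). Optimality under scaling of $a^*$ implies
$$\sum_na_n^*=\sum_n\frac{(a_n^*)^2}{\lambda_n}+M\Gamma(a^*)=L .$$
Put $\eta=m/M$ and $a_n=\min(a_n^*,\eta)$. The set $S=\{n:a_n^*>\eta\}$ satisfies
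$$a^*(S)^2\le\Gamma(a^*)\,|S|\le\frac{L}{M\eta}\,a^*(S).$$
So $a^*(S)\le L/m$, and $\sum_na_n\ge(1-1/m)L$. Since $1/\pi_n\le1/\lambda_n+1$,
$$\sum_n\frac{a_n^2}{\pi_n}+M\Gamma(a)\le L+\eta L .$$
The bracket in (5) is thus at least $(1-2/m-m/M)L$, and the last term is at most $2m^2$ in absolute value. This proves the lower bound.

For the final statement, take $m=\lceil x^{1/3}\rceil$ and use $L\ge\frac34x$. ∎

## V. Optimality Gaps of Uncoded and Grouped Placements

### A. The Gain of Coded Placement

Fix an integer $t\ge1$ and let $D\to\infty$ in the family
$$K=D^2,\quad N=D^3+1,\quad M=tD^2,\quad p_1=1-\frac1D,\quad p_n=D^{-4}\ \ (n\ge2).\tag{6}$$
Most users request file 1. About $D$ users, not known in advance, request other files.

**Theorem 2.** *For the family (6),*
$$R_{\rm sep}\sim L\sim\frac D{t+1},\qquad R_{\rm unc}\sim\frac{1-e^{-t}}t\,D .$$
*The first rate is attained by a linear placement. For $t=2$, the ratio $R_{\rm unc}/R_{\rm sep}$ tends to $\frac32(1-e^{-2})\approx1.297$.*

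*Proof.* See Appendix B. ∎

The asymptotic lower bound $L$ therefore cannot be raised by any constant factor. The factor $4/3$ for uncoded placement cannot be lowered by as much as $3\%$.

### B. Three-Group Placement

A base-case placement of [1] stores each bit of the $n$ most popular files at exactly $s\in[K]$ users, symmetrically. With $P_n=\sum_{j>n}p_j$, its storage and SCC rate are
$$\frac{ns}K\qquad\text{and}\qquad KP_n+\frac{K-s}{s+1}\big(1-P_n^{s+1}\big).\tag{7}$$
Let $R_3(M)$ be the lower convex envelope of these points for $0\le n\le N$, extended by zero for $M>N$.

**Theorem 3.** *As $x=\min(M,R_3)\to\infty$, uniformly over all distributions,*
$$R_3\le\Big(\frac32+O(x^{-1/2})\Big)R_{\rm sep}.$$
*The constant $3/2$ is best possible.*

*Proof.* See Appendix C. ∎

**Remark.** Theorem 2 of [1] states that $R_3$ is optimal under SCC delivery. That statement overlooks placements that store some files fully and others partially. For $K=N=2$, $p=(0.9,0.1)$ and $M=3/2$, we have $R_3=0.1$. Storing file 1 fully and splitting file 2 between the caches gives SCC rate $0.095$. Our proofs do not use the optimality claim.

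### C. Zipf Popularity

**Corollary 1.** *Fix $\alpha>1$, let $p_n\propto n^{-\alpha}$, and put $n_0=(Kp_1M)^{1/\alpha}$. Suppose that $M$, $n_0/M$ and $N/n_0$ tend to infinity. Dividing the storage equally among the $\lceil n_0\rceil$ most popular files gives expected rate at most*
$$\Big(\frac{e^{4/e}}4+o(1)\Big)R_{\rm sep},\qquad\text{where }\frac{e^{4/e}}4<1.09 .$$

*Proof.* See Appendix D. ∎

## VI. Conclusion

For every popularity distribution, the program (2) determines the optimal rate under separable placement within an asymptotic factor of $4/3$, and an uncoded placement achieves this guarantee. Coding within files can reduce the rate by a constant factor, and the largest such factor lies between $1.297$ and $4/3$. Its exact value remains open. So does the question of whether $L$ is an asymptotic lower bound when caches may code across files.

## Appendix A: Proof of Lemma 3

The idea is to run the code $m$ times on libraries that share files. The demands are arranged so that a single cache accounts for many decoded files in one telescoping sum.

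*Symmetrization.* Run $K!$ independent instances of the code, one for each permutation of the users, and measure entropy in units of the enlarged file. The placement is still separable, and each user's cache has entropy $q_n$ on file $n$. Every permutation of $\mathbf d$ is served at rate $\bar R=\bar R(\mathbf d)$. We omit the finitely many Fano terms, which vanish as $F\to\infty$.

*The libraries.* Relabel the files with positive weight as $1,\dots,D$, so that $q_1\ge\dots\ge q_D$. Take $w_j$ independent *copies* $W_{j,1},\dots,W_{j,w_j}$ of file $j$, and order all copies lexicographically.

In round $\tau\in[m]$, file $j$ of the library is
$$v_j(\tau)=W_{j,a},\qquad a\equiv\tau\pmod{w_j}.$$
The other $N-D$ files are drawn afresh in each round, and $O$ denotes all of them. By separability, what a user stores about a given copy is the same in every round that uses that copy.

*The demands.* Group the $D$ files by weight. A group of weight $w$ with files $j_0<\dots<j_{g-1}$ receives its own $g$ users, numbered $0,\dots,g-1$. In round $\tau$, its user $i$ requests the file with subscript
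$$\big(i+\lfloor(\tau-1)/w\rfloor\big)\bmod g .$$
Complete these requests to a permutation of $\mathbf d$, and let $X_\tau$ be the broadcast.

*Total uncertainty.* For a copy $v$, define
$$h(\tau,v)=H(v\mid X_1,\dots,X_\tau,\ O,\ \text{copies preceding }v).$$
The chain rule gives $\sum_vh(\tau,v)\ge\sum_jw_j-\tau\bar R$.

The quantity $h(\tau,v)$ is at most one and is nonincreasing in $\tau$. Copy $W_{j,a}$ is first used in round $a$ and then every $w_j$ rounds. Bound $h$ by one before the first use, and afterwards by its value at the latest use. Summing over $\tau$ gives
$$m\sum_jw_j-\frac{m(m+1)}2\bar R\le\sum_j\frac{w_j(w_j-1)}2+\sum_jw_j\sum_{\tau=1}^mh(\tau,v_j(\tau)).\tag{8}$$

*Telescoping.* The copies requested by one user advance through the lexicographic order, except when the user returns from $j_{g-1}$ to $j_0$. Cut its requests at these returns into *runs*.

Consider a run $(\tau_1,v_1),\dots,(\tau_r,v_r)$ that starts in file $j$. Let $Y$ be what its user stores about all copies of the files $j,\dots,D$. Then
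$$H(Y)\le B_j:=\sum_{i\ge j}w_iq_i .$$
Let $G_e$ be the conditioning in $h(\tau_e,v_e)$. It contains $X_{\tau_e}$, $O$, and all copies of the files before $j$. Thus $(G_e,Y)$ determines the user's cache in round $\tau_e$, and hence determines $v_e$. It follows that
$$h(\tau_e,v_e)=H(Y\mid G_e)-H(Y\mid G_e,v_e).$$
Because $G_{e+1}$ contains $(G_e,v_e)$, the sum over the run is at most $H(Y)\le B_j$.

*Counting the runs.* Each term $h(\tau,v_j(\tau))$ in (8) belongs to exactly one run. In round 1, one run starts in each file. A group of weight $w$ has $\lceil m/w\rceil-1\le m/w$ later runs, and there are at most $m$ groups. The last sum in (8) is therefore at most
$$\sum_jw_jB_j+m^2B_1\le\frac12\sum_{i\ne j}w_iw_j\min(q_i,q_j)+m(m+1)\sum_jw_jq_j .$$
Substitute this into (8) and divide by $m(m+1)/2$. ∎

## Appendix B: Proof of Theorem 2

Call the files $n\ge2$ *cold*.

*Separable lower bound.* In (2), put $a_1=0$ and $a_n=A/D^3$ for each cold file. The objective is $2A-(t+1)A^2/D$. Hence $L\ge D/(t+1)$, and Theorem 1 gives $R_{\rm sep}\ge(1-o(1))L$.

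*Linear scheme.* The rate needed here also follows from the offline-user schemes of [21]. We give a short direct construction.

Let $D'=D+\lceil D^{2/3}\rceil$. Over a large field of characteristic two, take $V=\mathbb F^{D'}$ and covectors $\psi_1,\dots,\psi_K$, any $D'$ of which are independent. View each cold file as a sequence of elements of the exterior power $\bigwedge^tV$.

User $k$ stores file 1 and the contraction $\iota_{\psi_k}W_n$ of each cold file. This contraction has rank $\binom{D'-1}{t-1}$, a fraction $t/D'$ of the file. The storage is $1+tD^3/D'\le M$ for large $D$.

Suppose a set $\mathcal A$ of at most $D'$ users requests cold files. Choose vectors $e_j$ with $\psi_k(e_j)=\delta_{jk}$ for $j,k\in\mathcal A$, and send $X=\sum_{j\in\mathcal A}e_j\wedge W_{d_j}$. User $k\in\mathcal A$ decodes from
$$\iota_{\psi_k}X=W_{d_k}-\sum_{j\in\mathcal A}e_j\wedge\iota_{\psi_k}W_{d_j}.$$
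The rate is $\binom{D'}{t+1}\big/\binom{D'}t=(D'-t)/(t+1)$.

If $|\mathcal A|>D'$, send the cold requests uncoded. The variable $|\mathcal A|$ has mean $D$ and variance at most $D$. By Chebyshev and Cauchy–Schwarz, this case adds $O(D^{5/6})$ to the expected rate. Together with the lower bound, this gives $R_{\rm sep}\sim L\sim D/(t+1)$.

*Uncoded upper bound.* Apply Lemma 1 with $q_1=1$ and $q_n=(M-1)/D^3$ for the cold files. The result is $(1+o(1))D(1-e^{-t})/t$.

*Uncoded lower bound.* We use the acyclic bound [4], [5]. For any list of users with distinct demands, count the bits of each user's file that are stored neither by that user nor by an earlier one. The broadcast must have at least this many bits, up to $o(F)$.

Give the users independent uniform times in $[0,1]$. List, in time order, the first requester of each requested cold file.

Consider a bit of a cold file $n$ that is stored by $\xi K$ users. It is counted if some user that does not store it is the first to request $n$, and no earlier user that stores it requests a cold file. This has probability at least
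$$KD^{-4}(1-D^{-4})^Kf(\xi),\qquad f(\xi)=(1-\xi)\int_0^1(1-z/D)^{\xi K}dz .$$
The function $f$ is convex and nonincreasing on $[0,1]$, being a product of two nonnegative functions with these properties. The average of $\xi$ over the cold bits is at most $M/D^3=t/D$. Jensen's inequality gives
$$R_{\rm unc}\ge D(1-D^{-2})f(t/D)\sim D\int_0^1e^{-tz}dz=\frac{1-e^{-t}}t\,D.\qquad∎$$

## Appendix C: Proof of Theorem 3

For $\gamma\ge0$, let
$$\Lambda(\gamma)=\min_{0\le n\le N}\big\{KP_n+2\sqrt{\gamma n}\big\},\qquad T=\max_{\gamma\ge0}\{\Lambda(\gamma)-\gamma M\}.$$

*Upper bound on $R_3$.* Fix $n\ge1$ and $\gamma>0$, and take $s=\min(K,\lfloor K/\sqrt{\gamma n}\rfloor)$. If $s\ge1$, both $(K-s)/(s+1)$ and $\gamma ns/K$ are at most $\sqrt{\gamma n}$. If $s=0$, the empty placement has rate $K<\sqrt{\gamma n}$.

Thus, for each $\gamma$, some point (7) has rate plus $\gamma$ times storage at most $\Lambda(\gamma)$. Applying this to a supporting line of $R_3$ at $M$ gives $R_3\le T$.

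*Lower bound on $R_{\rm sep}$.* Let $\gamma$ attain $T$, and write $\Lambda=\Lambda(\gamma)$. For $0<\theta<1$ we have $\Lambda(\theta^2\gamma)\ge\theta\Lambda$. Comparing $\gamma$ with $\theta^2\gamma$ and letting $\theta\to1$ gives $\Lambda\ge2\gamma M$. Hence $\gamma M\le T$ and $\Lambda\le2T$.

Edmonds's formula [24] states that, for a nondecreasing submodular function $f$ with $f(\emptyset)=0$,
$$\max\{a([N]):0\le a\le\lambda,\ a(S)\le f(S)\ \text{for all }S\}=\min_S\{f(S)+\lambda([N]\setminus S)\}.$$
Taking $f(S)=2\sqrt{\gamma|S|}$ yields $a$ with $0\le a\le\lambda$, $\sum_na_n=\Lambda$ and $\Gamma(a)\le4\gamma$.

Put $k=\sqrt x$, $\eta=k/M$ and $b_n=\min(a_n,\eta)/(1+\eta)$. Then $b_n\le\pi_n$. As in Step 2 of Theorem 1, the cap removes total weight at most $4\gamma/\eta\le4T/k$.

Apply Lemma 4 with $m=2$ and Bernoulli weights of means $b_n/\pi_n$. Since $\varphi_2(1)=2/3$,
$$R_{\rm sep}\ge\frac23\sum_nb_n-\frac23\gamma M-2k\ge\frac23T\Big(1-\frac{2k}M-\frac4k\Big)-2k .$$
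As $x\le\min(M,T)$, this is $(\frac23-O(x^{-1/2}))T$.

*Sharpness.* Take (6) with $t=2$, and let $\gamma=1/(4D)$. Consider a point (7) that caches file 1 and a fraction $\rho$ of the cold files, and put $y=(s+1)/D$. Its rate plus $\gamma$ times its storage is at least
$$(D-1)\Big(1-\rho+\frac1y+\frac{\rho y}4\Big)-\frac54\ge D-3,$$
because $1/y+\rho y/4\ge\sqrt\rho\ge\rho$. The empty placement satisfies the same bound. Hence $R_3\ge D-3-\gamma M=D/2-3$, whereas $R_{\rm sep}\sim D/3$ by Theorem 2. ∎

## Appendix D: Proof of Corollary 1

Here $\lambda_n=(n_0/n)^\alpha/M$. By Lemma 1, the stated placement has rate at most
$$\sum_{n>n_0}\lambda_n+\frac{\lceil n_0\rceil}M\sim\frac\alpha{\alpha-1}\cdot\frac{n_0}M .$$

For the lower bound, put $y=(2\alpha-1)/(4\alpha)$ and $\nu=n_0y^{-1/\alpha}$, so that $\lambda_n=(y/M)(\nu/n)^\alpha$. In (2), choose
$$a_n=\min\big\{\lambda_n,\ (y/M)\sqrt{\nu/n}\big\}.$$
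Then $\Gamma(a)\le4y^2\nu/M^2$, and
$$\sum_na_n\sim\frac{y\nu}M\Big(2+\frac1{\alpha-1}\Big),\qquad\sum_n\frac{a_n^2}{\lambda_n}\sim\frac{y\nu}M\Big(\frac1\alpha+\frac1{\alpha-1}\Big).$$
Therefore
$$L\ge(1-o(1))\,\frac{2\alpha-1}{\alpha-1}\cdot\frac{y\nu}M .$$
By Theorem 1, the ratio of the achieved rate to $R_{\rm sep}$ is at most $1/(4y^{4y})+o(1)$. Finally, $y^{4y}\ge e^{-4/e}$. ∎
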